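\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\Oq}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\F}{\mathcal F}
\newcommand{\bU}{\overline U}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Fr}{\operatorname{Fract}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\glex}{\operatorname{glex}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

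\title[A Galois correspondence for right coideal subalgebras]{A Galois correspondence for right coideal subalgebras of quantized enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple group with Lie algebra $\g$, and let $q$ not be a root of unity. We prove a Galois correspondence between right coideal subalgebras of $U_q(\g)$ and $U_q(\g)$-stable division subalgebras of the skew field of fractions of $\Oq_q(G)$. It follows that every quantum subgroup of $G$, and birationally every right coideal subalgebra of $\Oq_q(G)$, is given by a right coideal subalgebra of $U_q(\g)$ and a finite subgroup of the maximal torus. Moreover, all these quantum homogeneous spaces are birational to quantum tori. The proof combines Feigin homomorphisms, the $R$-matrix, and the Heckenberger--Schneider classification of homogeneous right coideal subalgebras of the Borel part.
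\end{abstract}

\maketitle

\section{Introduction}

Most quantum homogeneous spaces in the literature are defined infinitesimally. One chooses a coideal subalgebra $C$ of $U=U_q(\g)$ and takes the elements of the quantized function algebra $\Oq=\Oq_q(G)$ on which $C$ acts trivially \cite{NS95}, \cite{Dij96}, \cite{MS99}, \cite{Let02}. This construction is the main reason to classify coideal subalgebras of $U$, and it raises two basic questions. Does every quantum homogeneous space arise in this way? Does every $C$ have enough invariants to be recovered from them? For $q=1$ both answers are negative, since closed subgroups can be disconnected and Lie subalgebras need not be algebraic.

We answer both questions for $q$ not a root of unity. It turns out that the only obstructions lie in the maximal torus $T$. The skew field of fractions $D$ of $\Oq$ carries commuting left and right actions of $U$. Call a division subalgebra of $D$ \textit{stable} if the left action preserves it, and write $D^C$ for the invariants of $C$ under the right action. Call a right coideal subalgebra $C$ \textit{saturated} if its intersection with the Cartan part $U^0$ is the group algebra of a direct summand of the root lattice. The main result is Theorem~\ref{thm:main}:

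\medskip

\textit{The map $C\mapsto D^C$ is an inclusion reversing bijection from the saturated right coideal subalgebras of $U$ onto the stable division subalgebras of $D$ which have no proper stable extension of finite degree in $D$. Every other stable division subalgebra is the fixed ring of a finite subgroup of $T$ in some $D^C$. All stable division subalgebras are skew fields of fractions of quantum tori.}

\medskip

In particular, every right coideal subalgebra of $\Oq$ over which $\Oq$ is faithfully flat is the algebra of invariants of a right coideal subalgebra of $U$ and a finite subgroup of $T$. For arbitrary right coideal subalgebras of $\Oq$ this holds birationally (Corollary~\ref{cor:spaces}). The same data describe all quotient module coalgebras of $\Oq$, which are the quantum subgroups of $G$ (Corollary~\ref{cor:subgroups}). No $*$-structure, semisimplicity or finite generation is assumed. Heckenberger and Kolb parametrized the right coideal subalgebras of $U$ containing $U^0$ by a finite set $B(W)$ attached to the Weyl group \cite{HK12}. We obtain that $B(W)$ classifies all quantum subgroups of $G$ containing $T$ (Corollary~\ref{cor:BW}).

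Right coideal subalgebras for which $C\cap U^0$ is a Hopf algebra were singled out by Masuoka \cite{Mas91}, and were studied for $U$ in \cite{HS13}, \cite{HK11}, \cite{HK12}, \cite{Voc18}, \cite{LV19}. Their role in the Galois theory of finite-dimensional pointed Hopf algebras is described in \cite{MY03}. Skryabin \cite{Skr10} developed the birational point of view for a large class of Hopf algebras, and related stable subalgebras of the quotient ring to quotient module coalgebras. Our contribution is the passage between these global objects and $U$ itself, in both directions. The last statement of the theorem is a quantum Gelfand--Kirillov property. For $D$ itself and for quantum Schubert cells, results of this kind are due to Joseph, Berenstein, Caldero and others \cite{Jos95b}, \cite{Ber96}, \cite{Cal00}. The classical analog of our statement is false already for quotients of $SL_n$ by finite groups \cite{Sal84}.

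The proof has three steps. First, we build up a stable division subalgebra one simple root at a time, much as one moves between Borel orbits in \cite{RS90}. Classically, such a step can be a double cover. Lemma~\ref{lem:key} shows that this cannot happen here, and rationality follows. Second, a comparison of two valuations shows that the division algebra is determined by its stabilizer in $U$ and a lattice. Third, we show that every saturated $C$ is algebraic. For this we estimate the growth of the algebra generated by $C$ and its formal invariants in the quantum double. That algebra is modelled on Drinfeld's Lagrangian subalgebra of a Poisson homogeneous space \cite{Dri93}.

We do not list the saturated right coideal subalgebras of $U$, and the proof needs no such list. The theorem shows that listing them, as proposed in \cite{HK12}, is the same problem as classifying the connected quantum subgroups of $G$.

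\section{Preliminaries}

\subsection{Quantized enveloping algebras}
Let $k$ be an algebraically closed field of characteristic zero and let $q\in k^\times$ not be a root of unity. Our conventions are those of \cite{Jan96} and \cite{HK12}. Thus $\Phi$, $\Pi$, $W$ and $Q\subseteq P$ are the root system, the simple roots, the Weyl group, and the root and weight lattices of $\g$. Put $N=|\Phi^+|$ and $Q^+=\mathbb N_0\Pi$. The coproduct of $U=U^-U^+U^0$ is given by
\[
\Delta E_\alpha=E_\alpha\ot1+K_\alpha\ot E_\alpha,\quad
\Delta F_\alpha=F_\alpha\ot K_\alpha^{-1}+1\ot F_\alpha,\quad
\Delta K_\eta=K_\eta\ot K_\eta .
\]
We write $\Delta u=u_1\ot u_2$, and $U_\beta$ for the weight spaces of $U$. Finite-dimensional modules are of type $1$. For a subalgebra $C$ put $C_+=C\cap\ker\vep$. Standard facts on pointed coalgebras can be found in \cite[Chapter 5]{Mon93}.

\begin{thm}[{\cite[Theorem 1.3]{Mas91}}]\label{thm:mas}
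Let $H$ be a pointed Hopf algebra, and consider the right coideal subalgebras $C$ of $H$ whose group-like elements form a group.
\begin{enumerate}
\item $H$ is left and right faithfully flat over each such $C$.
\item The map $C\mapsto C_+H$ is a bijection onto the set of coideals $I$ which are right ideals. Its inverse sends $I$ to $\{h\mid \Delta h-1\ot h\in I\ot H\}$.
\end{enumerate}
\end{thm}

\subsection{The triangular decomposition}
Order $Q\times Q$ first by total height and then lexicographically. This well-orders $\Gamma=Q^+\times Q^+$. For $\gamma=(\beta,\beta')\in\Gamma$ put $U[\gamma]=U^-_{-\beta}U^+_{\beta'}U^0$. These spaces grade $U$ as a coalgebra, and the sums $U_{\le\gamma}$ filter $U$ as a Hopf algebra. In $\gr U$ the subalgebras $U^-$ and $U^+$ commute. Let $y\in U^-_{-\beta}$ and $x\in U^+_{\beta'}$. The components of $\Delta(yxK_\eta)$ whose first factors have degree $\gamma$, $0$, $(\beta,0)$ and $(0,\beta')$ are
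\begin{equation}\label{eq:comp}
yxK_\eta\ot K_{\eta-\beta},\quad K_{\eta+\beta'}\ot yxK_\eta,\quad
yK_{\eta+\beta'}\ot K_{-\beta}xK_\eta,\quad xK_\eta\ot yK_\eta .
\end{equation}
We also grade the algebra $U\ot U$ by giving $U_\beta\ot U_{\beta'}$ the degree $(-\beta,\beta')$. The \textit{top component} of $\Delta u$ for this grading is obtained by applying the third expression in \eqref{eq:comp} to the leading term of $u$.

Let $U_{(n)}$ be the subcoalgebra spanned by products of at most $n$ generators $E_\alpha,F_\alpha,K_\alpha^{\pm1}$. Let $V_n$ be the direct sum of the simple modules whose highest weight lies in $Q$ and has norm at most $n$. Below, $c$ denotes various positive constants independent of $n$ whenever it occurs in an estimate.

\begin{lem}\label{lem:faithful}
There is a constant $c$ such that $U_{(n)}\to\End V_{cn}$ is injective for all $n$.
\end{lem}
\begin{proof}
Write the leading term of $0\ne u\in U_{(n)}$ as $\sum y_ix_ip_i$, with independent $y_ix_i$ and nonzero $p_i\in U^0$. Each $p_i$ has degree at most $n$ in each $K_\alpha^{\pm1}$. Hence there are dominant $\lambda,\lambda'\in Q$ of norm $O(n)$, with all coordinates at least $n$, such that $p_1$ does not vanish on the weight $\lambda-\lambda'$. Let $v$ and $v'$ be a highest and a lowest weight vector of simple modules, of weights $\lambda$ and $-\lambda'$. The maps $y\mapsto yv$ and $x\mapsto xv'$ are injective in height at most $n$. So the top component of $\Delta u$ does not annihilate $v\ot v'$, and neither does $u$.
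\end{proof}

Let $C$ be saturated. Write $C\cap U^0=k[L]$ and $Q=L\oplus L'$. The next result is close to \cite[Section 4]{Let02} and to the generator theorem of \cite{Voc18}.

\begin{prop}\label{prop:pbw}
There are $v,w\in W$ with $(\gr C)U^0=S(U^-[v])U^+[w]U^0$ in $\gr U$. With $p=\ell(v)+\ell(w)$ the following holds.
\begin{enumerate}
\item There are $c_1,\dots,c_p\in C$ such that the leading terms of the monomials $c_1^{a_1}\cdots c_p^{a_p}K_\eta$, $\eta\in L$, form a basis of $\gr C$. The degree $\gamma_j$ of $c_j$ is $(\beta_j,0)$ or $(0,\beta_j)$ with $\beta_j\in\Phi^+$, and
$\Delta c_j\in c_j\ot K_{-\beta_j}+C_{<\gamma_j}\ot U$.
\item There are subspaces $X^\pm\subseteq U^\pm$ such that $X=X^-X^+$ has a basis $\mathcal X$ of ordered monomials in $2N-p$ root vectors, and multiplication $C\ot X\ot k[L']\to U$ is an isomorphism of filtered spaces.
\end{enumerate}
\end{prop}
\begin{proof}
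The space $\gr C$ is a graded right coideal subalgebra of $\gr U$ with degree zero part $k[L]$. By the first two expressions in \eqref{eq:comp}, it is spanned by elements of the spaces $U^-_{-\beta}U^+_{\beta'}K_\eta$ with $\eta+\beta'\in L$. Hence it contains all such elements of the right coideal subalgebra $(\gr C)U^0=\gr C\ot k[L']$. By the last two expressions, $(\gr C)U^0$ is the product of its intersections with $U^{\le0}$ and $U^{\ge0}$. By \cite[Theorem 7.3]{HS13}, the right coideal subalgebras of $U^{\ge0}$ containing $U^0$ are the $U^+[w]U^0$. Those of $U^{\le0}$ are the $S(U^-[v])U^0$, see \cite[Section 2.4]{HK12}.

Both algebras have PBW bases, and these extend to PBW bases of $U^{\ge0}$ and $U^{\le0}$ in which the additional root vectors stand on the right \cite[Sections 2.3, 2.4]{HK12}. For (1), multiply the root vectors by suitable $K_\eta$ so that $\eta+\beta'=0$, and lift them to $C$. For (2), let $X^\pm$ be spanned by the monomials in the additional root vectors. Then the associated graded map is bijective.
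\end{proof}

We define
\[
\dim C=p+\rk L,\qquad d(C)=\dim\g-\dim C=2N-p+\rk L'.
\]
If $C\subseteq C'$ are saturated and $\dim C'\le\dim C$, then $v$, $w$ and $L$ agree for both algebras, so $C=C'$.

Consider the right $U$-module coalgebra $\bU=U/C_+U$, with the quotient filtration. By Proposition~\ref{prop:pbw} the elements $xK_\eta$, with $x\in\mathcal X$ and $\eta\in L'$, give bases of $\bU$ and of $\gr\bU$. The coradical of $\bU$ is $k[Q/L]$.

\begin{lem}\label{lem:Ubar}
\begin{enumerate}
\item The image of $U_{(n)}$ in $\bU$ has dimension $O(n^{d(C)})$.
\item If $u\in\bU$ satisfies $\Delta u=u\ot\bar1+\bar1\ot u$ and $uK_\eta=u$ for all $\eta\in L$, then $u=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The image $Z$ is a subcoalgebra with $O(n^{\rk L'})$ group-like elements, and $\gr Z$ is a subcoalgebra of $\gr\bU$ in heights at most $n$. By the first expression in \eqref{eq:comp}, for each $x\in\mathcal X$ only $O(n^{\rk L'})$ basis vectors $xK_\eta$ occur in elements of $\gr Z$.

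(2) Suppose $u\ne0$. Its leading term is primitive, so its degree $(\beta,\beta')$ is nonzero. The third expression in \eqref{eq:comp} sends the basis vectors of this degree to independent tensors. Hence $\beta=0$ or $\beta'=0$. The first two expressions give $\beta+\beta'\in L$, while invariance under $L$ gives $(\beta'-\beta,L)=0$. This is a contradiction.
\end{proof}

\subsection{Quantized function algebras}
The dual algebra $U^*$ is a left and right $U$-module algebra via $(u\la f)(x)=f(xu)$ and $(f\ra u)(x)=f(ux)$. The matrix coefficients $c_{\xi,v}(u)=\xi(uv)$ of finite-dimensional modules span the Hopf algebra $\Oq$, which is a noetherian domain \cite[Chapter 9]{Jos95a}. Its right coideals are the $\la$-stable subspaces. We need the larger algebra of \textit{formal functions}
\[
\hO=\bigoplus_{\mu\in P}\hO_\mu,\qquad
\hO_\mu=\{f\in U^*\mid K_\eta\la f=q^{(\eta,\mu)}f\text{ for all }\eta\in Q\}.
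\]
It is preserved by both actions. Since $U$ is pointed, a square matrix $M$ over $U^*$ is invertible if all $M(K_\eta)$ are. In particular, $f\in\hO_\mu$ is a unit of $\hO$ if $f(1)\neq0$. The torus $T=\operatorname{Hom}(P,k^\times)$ acts on $\hO$ by algebra automorphisms commuting with $\la$:
\[
(f\ra s)(u)=s(\mu+\beta)f(u)\qquad(s\in T,\ f\in\hO_\mu,\ u\in U_\beta).
\]

Superscripts will always denote invariants under $\ra$. If $C$ is a right coideal subalgebra and $f$ is $C$-invariant, then
\begin{equation}\label{eq:linear}
(fg)\ra c=f\,(g\ra c)\qquad\text{for all }g\text{ and all }c\in C.
\end{equation}
So the $C$-invariants form a $\la$-stable subalgebra which is closed under inverses. For saturated $C$ we have $(U^*)^C=\bU^*$, and restriction gives an isomorphism
\begin{equation}\label{eq:formal}
\hO^C_\mu\cong\{\text{functions on }\{x\in\mathcal X\mid(\mu+\wt x,L)=0\}\}.
\end{equation}
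Moreover, if $f\in\hO^C_\mu$ vanishes on $X_{\le\gamma}$, then it vanishes on $U_{\le\gamma}$. Both facts follow from Proposition~\ref{prop:pbw}(2).

\subsection{Feigin homomorphisms}\label{sec:feigin}
We use a variant of the maps of \cite{Jos95b}, \cite{Ber96}. Let $E$ be a division algebra with an automorphism $K$, and let $\zeta\in k^\times$ not be a root of unity. Put $(n)=1+\zeta+\dots+\zeta^{n-1}$. Let $E[t]\subseteq E(t)\subseteq E((t))$ be the skew polynomial ring with $et=tK(e)$, its skew field of fractions, and the skew Laurent series ring. Set $K(t)=\zeta t$ and $\partial(t^ne)=(n)t^{n-1}e$. Then $\partial$ satisfies
\begin{equation}\label{eq:skew}
\partial(ab)=\partial(a)b+K(a)\partial(b),\qquad\partial K=\zeta K\partial .
\end{equation}
Let $A$ be an algebra with an automorphism $K$ and an operator $Z$ satisfying \eqref{eq:skew}, and let $\psi:A\to E$ be a $K$-equivariant homomorphism. By the $q$-binomial formula,
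\begin{equation}\label{eq:taylor}
a\longmapsto\sum_{n\ge0}t^n\,\psi(Z^na)/(n)!
\end{equation}
is a $K$-equivariant homomorphism $A\to E[[t]]$ which intertwines $Z$ with $\partial$.

Fix a reduced expression $s_{\alpha_1}\cdots s_{\alpha_N}$ of the longest element. Put $Z_j=F_{\alpha_j}K_{\alpha_j}$ and $Z_{N+j}=E_{\alpha_j}$. Acting by $\la$, both satisfy \eqref{eq:skew} with $K=K_{\alpha_j}$ and $\zeta=q^{\pm(\alpha_j,\alpha_j)}$. Let $\mathbb D_0=\mathbb L_0=\Fr k[P]$ and $\phi_0(f)=f(1)e^\mu$ for $f\in\hO_\mu$. Applying \eqref{eq:taylor} to $Z_1,\dots,Z_{2N}$ in turn gives homomorphisms
\[
\phi_j:\hO\to\mathbb L_j=\mathbb L_{j-1}((t_j)),\qquad
\phi_j(\Oq)\subseteq\mathbb D_j=\mathbb D_{j-1}(t_j).
\]
They are $U^0$-equivariant if $t_j$ has weight $-\wt Z_j$, and $\phi_{j-1}(f)$ is the constant term of $\phi_j(f)$.

The monomials $F_{\alpha_1}^{a_1}\cdots F_{\alpha_N}^{a_N}$ span $U^-$. Indeed, applied to the highest weight vector of any simple module, they span a $U^+$-stable subspace containing the lowest weight vector. The same holds for $U^+$. Hence $f\in\hO_\mu$ is nonzero in height at most $n$ if and only if $\phi_{2N}(f)$ has a term of total $t$-degree at most $n$. In particular, $\phi_{2N}$ is injective and $\hO$ is a domain.

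Fix a total group order on $P$. For $f\ne0$, let $\lex f\in\mathbb Z^{2N}\times P$ be the smallest exponent of a monomial $t_{2N}^{a_{2N}}\cdots t_1^{a_1}e^\nu$ of $\phi_{2N}(f)$ in the lexicographic order. Let $\glex f$ be the smallest exponent when total $t$-degrees are compared first. Both maps are valuations, and $\lex$ is the restriction of the iterated Laurent series valuation of $\mathbb L_{2N}$.

\subsection{The $R$-matrix}
By \cite[Chapter 7]{Jan96}, $U$ has an $R$-matrix $R^+=(\sum x_a\ot y_a)\,q^{-(\wt,\wt)}$, where $x_a$ and $y_a$ are dual weight bases of $U^+$ and $U^-$. A second one is $R^-=(R^+_{21})^{-1}=q^{(\wt,\wt)}\sum y'_b\ot x'_b$, where $y'_b$ and $x'_b$ are again weight bases. Both satisfy $R\Delta=\Delta^{\mathrm{op}}R$ and $(\id\ot\Delta)R=R_{13}R_{12}$. The product $R^+_{13}R^-_{23}$ defines an element of $\End(V_n\ot V_n)\ot U_{(cn)}$. For $f\in U^*$ put
\[
\rho(f)=(\id\ot\id\ot f)(R^+_{13}R^-_{23})\in\End(V_n\ot V_n).
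\]
The two identities show that $\rho$ is an algebra antihomomorphism and that
\begin{equation}\label{eq:double}
\rho(u_2\la f)\,\Delta(u_1)=\Delta(u_2)\,\rho(f\ra u_1)\qquad(u\in U).
\end{equation}
For $f\in\hO_\mu$ with $\mu\in Q$ one computes, independently of $n$,
\begin{equation}\label{eq:rho}
\rho(f)=\sum_{a,b}f(y_ax'_b)\;x_aK_{-\mu-\wt x'_b}\ot K_{\mu+\wt x'_b}\,y'_b .
\end{equation}
The \textit{leading term} of $f$ is its restriction to $U[\gamma]$, for the smallest $\gamma$ where this is nonzero. It determines, and is determined by, the top component of \eqref{eq:rho}, which has degree $-\gamma$.

\begin{lem}\label{lem:ore}
If $C$ is saturated, then $\hO^C$ is an Ore domain.
\end{lem}
\begin{proof}
Let $H\subseteq\hO$ consist of the functionals supported on finitely many $U[\gamma]$. This is a graded Hopf subalgebra of the finite dual of $\gr U$. Its degree zero part is $k[P]$, so it is pointed. By \eqref{eq:rho} and Lemma~\ref{lem:faithful}, the elements of degree $(\beta,\beta')$ and weight $-\beta'$ span a subalgebra antiisomorphic to $U^+\ot U^-$. As $H$ is a skew Laurent extension of this subalgebra, $H$ is noetherian.

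The leading terms of $A=\hO^C$ span a $\gr U$-stable subalgebra $\gr A$ of $H$, that is, a right coideal subalgebra. By \eqref{eq:formal} its degree zero part is a group algebra. By Theorem~\ref{thm:mas}(1), $\gr A$ is noetherian. Since each $A_\mu$ is complete, successive approximation shows that $P$-graded one-sided ideals of $A$ are finitely generated. So the nonzero weight vectors form an Ore set. The localization is a crossed product of a division ring and a lattice, hence a noetherian domain.
\end{proof}

In particular, $D=\Fr\Oq$ lies in $\Fr\hO$. Both valuations and the actions of $T$ and $U$ extend uniquely to these skew fields; for $U$ see \cite{SVO06}.

\section{Stable division subalgebras}

\subsection{Generators}
Let $V$ be a finite-dimensional module with weight basis $v_1,\dots,v_n$, and let $\Xi\subseteq V^*$ be a subspace with basis $\xi_1,\dots,\xi_r$. Form the $n\times r$ matrix $M$ with $M_{ji}=c_{\xi_i,v_j}$. Order the $v_j$ so that the first $r$ rows $M_1$ are invertible at $1\in U$, and let $M_2$ consist of the other rows. Each row consists of vectors of one weight, so $M_1$ is invertible over $\hO$. The entries of
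\[
Y=M_2M_1^{-1}
\]
lie in $\hO\cap D$. We call them the \textit{coordinates} of $\Xi$. The rows of $(-Y\,|\,1)$ are a basis of the left kernel of $M$. Hence the division algebra generated by the coordinates does not depend on the choices.

\begin{lem}\label{lem:coord}
\begin{enumerate}
\item Let $C$ be a right coideal subalgebra of $U$ or a subgroup of $T$. Then $\Xi C\subseteq\Xi$ if and only if the coordinates of $\Xi$ lie in $D^C$.
\item Every stable division subalgebra $\F$ is generated by the coordinates of those $\Xi$ whose coordinates all lie in $\F$. In particular, it is generated by $\F\cap\hO$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $c_{\xi,v}\ra u=c_{\xi u,v}$, and $\Xi$ is cut out by the linear equations $(-Y(1)\,|\,1)$. Hence
\begin{equation}\label{eq:stable}
\Xi u\subseteq\Xi\iff M_2\ra u=Y(M_1\ra u).
\end{equation}
If $Y$ is invariant, then \eqref{eq:linear} gives the right hand side for $u\in C$. Conversely, if that holds, then
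\[
Y\ra c=(M_2\ra c_1)(M_1^{-1}\ra c_2)=Y(M_1\ra c_1)(M_1^{-1}\ra c_2)=\vep(c)Y .
\]
The argument for subgroups of $T$ is the same.

(2) Let $f\in\F$ and $fa=b$ with $a,b\in\Oq$, $a\neq0$. Choose a finite-dimensional $\la$-submodule $V\subseteq\Oq$ containing $a$ and $b$. The kernel $\mathcal N$ of the multiplication map $\F\ot V\to D$ is $U$-stable. Hence $D\mathcal N\cap(\Oq\ot V)$ is a Hopf submodule of $\Oq\ot V$. By the fundamental theorem of Hopf modules it is freely generated by its $U$-invariants $\mathcal N_0$, and $\vep\ot\id$ embeds $\mathcal N_0$ into $V$.

Let $\Xi\subseteq V^*$ be the annihilator of the image. If $\sum z_j\ot v_j\in\mathcal N_0$ and $\xi\in\Xi$, then $\sum z_jc_{\xi,v_j}$ is $\la$-invariant and vanishes at $1$, so it is zero. By dimension, $D\mathcal N$ is the left kernel of $M$. Since this kernel is defined over $\F$, the entries of $Y$ lie in $\F$. Now $v_1,\dots,v_r$ is a left $\F$-basis of $\F V$, and $Y$ expresses the other $v_j$ in this basis. Comparing coefficients in $fa=b$ shows that $f$ lies in the division algebra generated by the entries of $Y$.
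\end{proof}

\subsection{Rationality}
The next lemma is the heart of the matter. Its second half is in the spirit of the theory of $q$-skew polynomial rings \cite{GL94}.

\begin{lem}\label{lem:key}
In the setting of Section~\ref{sec:feigin}, let $\F\subseteq E(t)$ be a division subalgebra preserved by $K^{\pm1}$ and $\partial$. Then $\F\subseteq E[[t]]$ or $\F=(\F\cap E)(t)$.
\end{lem}
\begin{proof}
Put $A=\F\cap E[t]$. We first show that each $f\in\F$ is a quotient of elements of $A$. Write $f=ba^{-1}$ with $a,b\in E[t]$, where $a$ is monic of degree $n$ and $1\in E[t]a+E[t]b$. Let $E'=E(t)$. Formula \eqref{eq:taylor}, with $\psi=\id$ and $Z=\partial$, gives a homomorphism $\theta:E'\to E'[[s]]$. It fixes $E$, sends $t$ to $s+t$, and maps $\F$ into $\F[[s]]$.

If $a'$ and $\theta(f)a'$ both lie in $E'[s]$, then the B\'ezout identity gives $a'\in\theta(a)E'[s]$. So $\theta(a)$ is the only monic $a'$ of degree $n$ for which $\theta(f)a'$ has no terms of degree above $\deg b$. This condition is a system of right linear equations over $\F$ for the coefficients of $a'$. Its unique solution over $E'$ lies in $\F$. Hence $a\in\F$, being the constant term of $\theta(a)$, and $b=fa\in\F$.

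Consider the ideal $J=A\cap tE[t]$ of $A$. If $J=0$, then $\F\subseteq E[[t]]$. Otherwise take $0\ne g\in J$ of minimal degree $n\ge1$. Its leading coefficient $\partial^ng/(n)!$ lies in $\F\cap E$, so we may assume that $g$ is monic. By minimality, $K(g)=\zeta^ng$. The element $x=\partial^{n-1}g/(n)!$ of $A$ is monic of degree one, and $K(x)=\zeta x$. Hence $\partial(x^j)=(j)x^{j-1}$. So $h=g-x^n$ satisfies $\partial^{n-1}h=0$, that is, $\deg h\le n-2$.

Now $xh-hx=xg-gx$ lies in $J$ and has degree less than $n$, so it vanishes. Suppose that $h$ has a nonzero leading term $t^je$. Then $xh=hx$ gives $K(e)=e$, while $K(h)=\zeta^nh$ gives $K(e)=\zeta^{n-j}e$. As $\zeta$ is not a root of unity, we conclude that $h=0$. Thus $x^n\in tE[t]$, which forces $x=t$. It follows by induction on the degree that $A=(\F\cap E)[t]$.
\end{proof}

For $\zeta=1$ the lemma fails, as $k(a^2,t+a)\subseteq k(a)(t)$ shows.

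Let $\F\subseteq D$ be stable. Then $B=\F\cap\hO$ is a $\la$-stable, hence $P$-graded, subalgebra. The set
\[
\Lambda(\F)=\{\mu\in P\mid f(1)\ne0\text{ for some }f\in B_\mu\}
\]
is a subgroup of $P$. We have $\phi_{2N}(B)\subseteq\mathbb D_{2N}$, and taking constant terms gives $\phi_j(B)\subseteq\mathbb D_j$. Let $\F_j$ be the division algebra generated by $\phi_j(B)$, and put
\[
m(\F)=\rk\Lambda(\F)+|\{j\mid t_j\in\F_j\}|.
\]

\begin{prop}\label{prop:rational}
\begin{enumerate}
\item $\F$ is the skew field of fractions of a quantum torus generated by $m(\F)$ weight vectors, which commute up to integer powers of $q$. The group $\lex(\F^\times)$ has rank $m(\F)$.
\item Let $\F\subseteq\F'$ be stable with $\Lambda(\F)=\Lambda(\F')$ and $m(\F')\le m(\F)$. Then $\F=\F'$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\F_0=\Fr k[\Lambda(\F)]$, and $\F_{2N}\cong\F$ by Lemma~\ref{lem:coord}(2). Since $B$ is $\la$-stable, $\F_j$ lies in $\F_{j-1}((t_j))$ and is preserved by $U^0$ and by $\partial$ in the variable $t_j$. Also, $\F_{j-1}$ is generated by constant terms of elements of $\F_j$. So Lemma~\ref{lem:key} leaves two cases. If $t_j\in\F_j$, then $\F_j=\F_{j-1}(t_j)$. Otherwise, taking constant terms is a $U^0$-equivariant isomorphism $\F_j\to\F_{j-1}$ which preserves $\lex$.

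By induction, $\F$ is generated by $m(\F)$ weight vectors which commute up to powers of $q$ and have independent $\lex$-values. This proves (1). In (2), $t_j\in\F_j$ implies $t_j\in\F'_j$. By the assumption on $m$, the same case occurs for $\F$ and $\F'$ at each step. Hence $\F_j=\F_j'$ by induction.
\end{proof}

\subsection{Stabilizers}
Keep $\F$ and $B$, and write $\Lambda=\Lambda(\F)$. The \textit{stabilizer} of $\F$ is the largest right coideal subalgebra $C$ of $U$ with $\F\subseteq D^C$. It can be described as follows. The annihilator $I\subseteq U$ of $B$ is a coideal and a right ideal. Since $B$ generates $\F$, we have $\F\subseteq D^C$ if and only if $C_+\subseteq I$. Hence the stabilizer is the algebra $C$ with $C_+U=I$ given by Theorem~\ref{thm:mas}. Its lattice is $L=Q\cap\Lambda^\perp$, so $C$ is saturated. By construction, $B$ separates the points of $\bU$.

Let $f\in B_\mu$ and $u\in U_\beta$. Since $f(u)=(u\la f)(1)$, we have
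\begin{equation}\label{eq:support}
f(u)\neq0\ \Longrightarrow\ \mu+\beta\in\Lambda .
\end{equation}
So $I$, $C$ and $\bU$ are graded by weights modulo $\Lambda$. The group $T_\Lambda=\{s\in T\mid s|_\Lambda=1\}$ fixes $\F$ and normalizes $C$.

\begin{lem}\label{lem:dense}
For $\mu\in P$, the space $B_\mu$ separates the points of the span of $\{x\in\mathcal X\mid\mu+\wt x\in\Lambda\}$.
\end{lem}
\begin{proof}
Let $\bU_n$ be the coradical filtration of $\bU$, with $\bU_{-1}=0$. Let $\mathfrak a$ be the graded ideal of those $f\in B$ which vanish on $U^0$. Then $B/\mathfrak a\cong k[\Lambda]$. So $\mathfrak a^\perp\subseteq\bU$ is a cocommutative pointed subcoalgebra, and the $K_\eta$ permute its irreducible components transitively. It is fixed pointwise by $L$, because $B_\nu\subseteq\mathfrak a$ for $\nu\notin\Lambda$. By Lemma~\ref{lem:Ubar}(2) its components are one-dimensional. Hence $\mathfrak a^\perp=\bU_0$, and therefore $(\mathfrak a^n)^\perp=\bU_{n-1}$.

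Let $u\in\bU_n$ have weight $-\mu$ modulo $\Lambda$, and suppose that $B_\mu$ annihilates $u$. By \eqref{eq:formal} it suffices to show that $\hO^C_\mu$ annihilates $u$. We use induction on $n$. The right $\bU_0$-comodule $\bU_n/\bU_{n-1}$ is graded by $Q/L$, and the $K_\eta$ permute its components transitively. All of $\hO^C_\mu$ annihilates the elements $u'(K_\eta-q^{(\eta,\mu)})$. Subtracting such elements, we may assume that
\[
\Delta u\in u\ot\bar1+\bU_{n-1}\ot\bU .
\]
Let $f\in\mathfrak a^n$ have weight $\mu+\nu$. If $\nu\notin\Lambda$, then $f(u)=0$ by \eqref{eq:support}. If $\nu\in\Lambda$, choose $a\in B_{-\nu}$ with $a(1)=1$. Then $f(u)=(fa)(u)=0$, since $fa\in B_\mu$. Thus $u\in\bU_{n-1}$.
\end{proof}

\begin{prop}\label{prop:galois}
If $\F$ is stable with stabilizer $C$, then $\F=D^C\cap D^{T_\Lambda}$ and $m(\F)=d(C)$.
\end{prop}
\begin{proof}
The division algebra $\F'=D^C\cap D^{T_\Lambda}$ is stable and contains $\F$, and $\Lambda(\F')=\Lambda$. Put $d=d(C)$ and $m=m(\F')$. By Proposition~\ref{prop:rational}(2) it suffices to show that $m\le d\le m(\F)$.

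By Lemmas~\ref{lem:coord}(2) and~\ref{lem:ore} we have $\F'\subseteq\Fr\hO^C$. So there are weight vectors $f_1,\dots,f_m\in\hO^C$ with independent $\lex$-values. The $n^m$ monomials in the $f_i$ with exponents less than $n$ have weights of norm $O(n)$, and distinct $\lex$-values of size $O(n)$. Those of any given weight therefore remain independent when restricted to heights at most $cn$. By \eqref{eq:formal}, $n^m$ is at most the number of pairs $(x,\mu)\in\mathcal X\times P$ of size $O(n)$ with $(\mu+\wt x,L)=0$. This number is $O(n^d)$, so $m\le d$.

On the other hand, $\rk\Lambda=\rk L'$. So there are at least $cn^d$ pairs $(x,\mu)$ such that $x$ has height at most $n$, and $\mu+\wt x$ lies in $\Lambda$ and has norm at most $n$. By Lemma~\ref{lem:dense} and Section~\ref{sec:feigin}, $\glex$ takes at least $cn^d$ values of size $O(n)$ on $B$. Hence $\glex(\F^\times)$ has rank at least $d$. The quantum torus of Proposition~\ref{prop:rational}(1) then contains $d$ elements with independent $\glex$-values. The monomials in these elements are linearly independent. So the Gelfand--Kirillov dimension $m(\F)$ of the quantum torus is at least $d$.
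\end{proof}

\subsection{Existence of invariants}

\begin{prop}\label{prop:algebraic}
Every saturated right coideal subalgebra $C$ is the stabilizer of $D^C$.
\end{prop}
\begin{proof}
Let $C'\supseteq C$ be the stabilizer of $D^C$. It suffices to show that $\dim C'\le\dim C$. By Lemma~\ref{lem:coord}(1), $C$ and $C'$ preserve the same subspaces of every finite-dimensional right module. Applying this to $\End(V_n\ot V_n)$ shows that they have the same image $\mathcal C$ there.

Put $\mathcal A=\rho((U^*)^C)\subseteq\End(V_n\ot V_n)$. By Lemma~\ref{lem:Ubar}(1) we have $\dim\mathcal A=O(n^{d(C)})$. For $u\in C$ and $f\in(U^*)^C$, relation \eqref{eq:double} reads
\begin{equation}\label{eq:commute}
\Delta(u)\rho(f)=\rho(u_2\la f)\Delta(u_1).
\end{equation}
Hence $\mathcal L=\mathcal A\,\mathcal C$ is an algebra. It is filtered by the spaces $\mathcal L_{\le\gamma}=\mathcal A\,\Delta(C_{\le\gamma})$. We bound $\dim\mathcal L$ from both sides.

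\textit{Upper bound.} Let $c_j$ be as in Proposition~\ref{prop:pbw}. If $(\beta_j,\eta)\ne0$ for some $\eta\in L$, put $z=\Delta(K_\eta)$. Otherwise \eqref{eq:formal} gives a unit $f\in\hO^C_{\beta_j}$ with $f(1)=1$, and we put $z=\rho(f)$. In both cases $z^{\pm1}\in\mathcal L_{\le0}$, and there is an integer $e\ne0$ with
\[
z\Delta(c_j)z^{-1}\equiv q^e\Delta(c_j)\pmod{\mathcal L_{<\gamma_j}}.
\]
In the second case this follows from \eqref{eq:commute}. Moreover, $z$ has only $O(n)$ eigenvalues. Indeed, $\rho$ factors through the dual of the pointed coalgebra $U_{(cn)}$, so those of $\rho(f)$ are among the numbers $f(K_\eta)=q^{(\eta,\beta_j)}$ with $|\eta|=O(n)$.

Let $\tilde c_j$ be the component of $\Delta(c_j)$ in the generalized $q^e$-eigenspace of conjugation by $z$. Then $\tilde c_j\equiv\Delta(c_j)$ modulo $\mathcal L_{<\gamma_j}$. Also, $\tilde c_j$ maps the generalized $\lambda$-eigenspace of $z$ into the generalized $q^e\lambda$-eigenspace. So it is nilpotent of order $O(n)$. By induction on $\gamma$, the monomials $\tilde c_1^{a_1}\cdots\tilde c_p^{a_p}\Delta(K_\eta)$, $\eta\in L$, span $\mathcal L$ as a left $\mathcal A$-module. The image of $k[L]$ has dimension $O(n^{\rk L})$. Therefore
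\[
\dim\mathcal L=O(n^{d(C)+\dim C}).
\]

\textit{Lower bound.} For $x\in\mathcal X$ and $\nu\in Q\cap L^\perp$, let $f_{x,\nu}\in\hO^C_{\nu-\wt x}$ correspond under \eqref{eq:formal} to the characteristic function of $x$. These functionals have independent leading terms. So do the monomials $u$ of Proposition~\ref{prop:pbw}(1) for $C'$.

Consider the products $\rho(f_{x,\nu})\Delta(u)$ as formal sums in the graded algebra $U\ot U$. By \eqref{eq:rho}, the top component of the first factor lies in $(U^+\ot U^-)(K_{-\eta}\ot K_\eta)$ for some $\eta$. By \eqref{eq:comp}, that of the second factor lies in a sum of spaces
\[
(U^-_{-\beta}K_{\beta'}\ot K_{-\beta}U^+_{\beta'})(K_{\eta'}\ot K_{\eta'}).
\]
The map $(\eta,\eta')\mapsto(\eta'-\eta,\eta'+\eta)$ is injective. So the triangular decomposition of $U\ot U$ shows that the top components of all the products are linearly independent.

Bound the height of $x$, the norm of $\nu$ and the exponents in $u$ by $\epsilon n$, where $\epsilon>0$ is small and fixed. By Lemma~\ref{lem:faithful}, the corresponding top components remain independent on $V_n\ot V_n$. This module is graded, so the products themselves are independent in $\mathcal L$. Thus $\dim\mathcal L\ge cn^{d(C)+\dim C'}$ for large $n$. Comparing the two bounds gives $\dim C'\le\dim C$.
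\end{proof}

\subsection{Classification}
We can now collect the results.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Let $\F\subseteq D$ be a stable division subalgebra. Its stabilizer $C$ is saturated, and $\F=D^C\cap D^\Sigma$ for a finite subgroup $\Sigma\subseteq T$ normalizing $C$.
\item The algebra $\F$ is the skew field of fractions of a quantum torus in $\dim\g-\dim C$ generators, which commute up to integer powers of $q$.
\item The map $C\mapsto D^C$ is an inclusion reversing bijection from the saturated right coideal subalgebras of $U$ onto the stable division subalgebras which have no proper stable extension of finite degree in $D$. Its inverse takes $\F$ to its stabilizer.
\end{enumerate}
\end{thm}
\begin{proof}
Write $T_\Lambda=T_\Lambda^\circ\times\Sigma$ with $\Sigma$ finite. The identity component $T_\Lambda^\circ$ is the annihilator of $P\cap L^\perp$. It fixes $\hO^C$, and hence $D^C$ by Lemma~\ref{lem:coord}(2). So (1) and (2) follow from Propositions~\ref{prop:rational} and~\ref{prop:galois}.

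The map in (3) is injective by Proposition~\ref{prop:algebraic}. By (1), every $\F$ has finite index in $D^C$, where $C$ is its stabilizer. Finally, let $\F'$ be a stable extension of $D^C$ of finite degree, with stabilizer $C'\subseteq C$. The $\lex$-value groups of $\F'$ and $D^C$ have the same rank. Hence $\dim C'=\dim C$, so $C'=C$ and $\F'=D^C$.
\end{proof}

\begin{cor}\label{cor:spaces}
Every right coideal subalgebra $B$ of $\Oq$ is an Ore domain, and $\Fr B$ is the skew field of fractions of a quantum torus. There are $C$ and $\Sigma$ as in Theorem~\ref{thm:main} with $\Oq\cap\Fr B=\Oq^C\cap\Oq^\Sigma$. If $\Oq$ is left or right faithfully flat over $B$, then $B=\Oq^C\cap\Oq^\Sigma$.
\end{cor}
\begin{proof}
The map $\phi_{2N}$ embeds $B$ into a quantum torus. So $B$ is a domain of finite Gelfand--Kirillov dimension, hence Ore. Apply the theorem to $\Fr B$. Suppose that $\Oq$ is faithfully flat as a right $B$-module, and let $ha=b$ with $h\in\Oq$, $a,b\in B$, $a\ne0$. Then $b\in\Oq a\cap B=Ba$, so $h\in B$. The other side is symmetric.
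\end{proof}

By a \textit{quantum subgroup} of $G$ we mean a quotient $\Oq/\mathfrak q$, where $\mathfrak q$ is a coideal and a right ideal. The passage from $\mathfrak q$ to a division algebra in the next proof follows the idea of \cite{Skr10}.

\begin{cor}\label{cor:subgroups}
The assignment $D^C\cap D^\Sigma\mapsto\Oq/(C\Sigma)^\perp$ is a bijection from the stable division subalgebras of $D$ onto the quantum subgroups of $G$. Here $C\Sigma$ is formed in $\Oq^*$.
\end{cor}
\begin{proof}
Each $(C\Sigma)^\perp$ is a coideal and a right ideal. Conversely, let $\mathfrak q$ be given. Make $\Oq/\mathfrak q\ot D$ a $(D,\Oq)$-bimodule by $f(\bar x\ot e)h=\overline{xh_1}\ot feh_2$. It is torsion-free on the right, because $\Oq/\mathfrak q\ot\Oq$ is free on the right. The coaction $\lambda(h)=\bar h_1\ot h_2$ is right $\Oq$-linear.

Let $\F$ be the set of $f\in D$ such that $\lambda(fh)=f\lambda(h)$ whenever $h,fh\in\Oq$. By the Ore condition and torsion-freeness, it is enough to check this for one $h\neq0$. It follows that $\F$ is a division subalgebra. Let $U$ act on the second tensor factor, so that it commutes with $\lambda$. Then $U^0$ preserves $\F$. Let $Z$ be one of the skew derivations $Z_j$, with automorphism $K$, and let $f\in\F$. By the Ore condition and \eqref{eq:skew}, there is a nonzero $h\in\Oq$ with $fh\in\Oq$ and $K(f)Z(h)\in\Oq$. Then
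\[
\lambda(Z(f)h)=Z(f\lambda(h))-K(f)Z(\lambda(h))=Z(f)\lambda(h).
\]
So $\F$ is stable, say $\F=D^C\cap D^\Sigma$.

As in \eqref{eq:stable}, the algebra $\mathfrak q^\perp\subseteq\Oq^*$ preserves a subspace $\Xi$ if and only if $\lambda(M_2)=Y\lambda(M_1)$. If $Y$ has entries in $\F$, this equation follows by clearing denominators on the right. Conversely, choose a matrix $M'$ over $\Oq$ such that $M_1M'$ is $h\neq0$ times the identity. Multiplying the equation by $M'$ gives $\lambda(Yh)=Y\lambda(h)$, so $Y$ has entries in $\F$.

By Lemma~\ref{lem:coord}(1), $\mathfrak q^\perp$ and $C\Sigma$ thus preserve the same subspaces. So they have the same image in every $\End V$, and $\mathfrak q=(C\Sigma)^\perp$. Finally, both $(C\Sigma)^\perp$ and, by Lemma~\ref{lem:coord}, $D^C\cap D^\Sigma$ determine and are determined by the subspaces which $C\Sigma$ preserves. So the assignment is well defined and injective.
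\end{proof}

Recall from \cite{HK12} the set
\[
B(W)=\{(x,u,J)\mid x,u\in W,\ u^{-1}\le_Rx,\ J\subseteq\Pi\cap x\Pi\},
\]
where $\le_R$ is the weak order. Let $w_J$ be the longest element of $W_J$.

\begin{cor}\label{cor:BW}
The stable division subalgebras of $D^T$, and the quantum subgroups $\Oq/\mathfrak q$ with $T\subseteq\mathfrak q^\perp$, are in bijection with $B(W)$. The division algebra belonging to $(x,u,J)$ is the skew field of a quantum torus in $|\Phi|-\ell(x)-2\ell(w_J)$ generators.
\end{cor}
\begin{proof}
We have $\F\subseteq D^T$ if and only if $\Lambda(\F)=0$, that is, if and only if the stabilizer $C$ contains $U^0$. In this case $\F=D^C$. By \cite[Theorem 3.8]{HK12}, these $C$ are exactly the pairwise distinct algebras $S(U^-[uw_J])U^+[uw_Jx]U^0$ with $(x,u,J)\in B(W)$. By \cite[Proposition 3.6]{HK12}, $\ell(uw_J)+\ell(uw_Jx)=\ell(x)+2\ell(w_J)$.
\end{proof}

\subsection{Examples}

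\begin{eg}
Let $\g=\mathfrak{sl}_2$. The saturated right coideal subalgebras can be read off from \cite[Section 4]{Voc18}. They are listed below, with the number $m$ of generators of the quantum torus for $D^C$.
\[
\begin{array}{|l|c|}
\hline
C&m\\ \hline
k&3\\
k[aF+bEK^{-1}+cK^{-1}],\quad(a,b)\ne(0,0)&2\\
U^0&2\\
U^{\ge0},\ U^{\le0}&1\\
k\langle F+aK^{-1},\,EK^{-1}+bK^{-1}\rangle,\quad(1-q^2)(q-q^{-1})ab=q^2&1\\
U&0\\ \hline
\end{array}
\]
By Corollary~\ref{cor:spaces}, the skew field of any right coideal subalgebra of $\Oq_q(SL_2)$ is the fixed ring of a finite cyclic group in one of these $D^C$.
\end{eg}

\begin{eg}
By Corollary~\ref{cor:BW} and the values of $|B(W)|$ computed in \cite{HK12}, there are exactly $26$, $38$ and $68$ quantum subgroups containing the maximal torus in types $A_2$, $B_2$ and $G_2$.
\end{eg}

\begin{rema}
Corollary~\ref{cor:spaces} applies to the algebras of invariants of the quantum symmetric pair coideal subalgebras of \cite{Let02}. Hence every quantum symmetric space is birational to a quantum torus, in all types and for all values of the parameters.
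\end{rema}

\end{document}
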